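# Global continuation of the dividing surfaces born at a pitchfork bifurcation in a symmetric potential energy surface with a post-transition-state bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsanikas, Agaoglou and Wiggins computed the dividing surfaces created by a pitchfork bifurcation on a symmetric potential with two saddles and two wells. We follow these surfaces analytically to the end of their branch. We prove that the branch consists of spheres built on strictly convex periodic orbits. It rises to an energy of at least $1/2$, turns back, and ends at the bottom of a well as a normal mode. At every energy between the pitchfork and $1/2$ we also construct dividing surfaces of least flux, whose orbits are hyperbolic except at finitely many energies. Finally, we show that the pitchfork occurs strictly below the reported energy.

## I. Introduction

The purpose of this paper is to determine what becomes of the dividing surfaces that appear at a pitchfork bifurcation in the Hamiltonian system of [1]. Its potential energy surface (PES) has an upper saddle at the entrance channel and a lower saddle between two symmetric wells. The periodic orbit of the lower saddle produces a top and a bottom family of unstable periodic orbits, which control access to the wells [2,3].

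In two degrees of freedom, a periodic orbit that oscillates between two rest points spans a dividing surface. This surface contains all states of the given energy whose position lies on the orbit, and its flux is the action of the orbit [4].

Earlier work on the bifurcations of these surfaces is of three kinds. A) For the present PES, the shape, extrema and range of the surfaces were computed in [1] up to energy $0.65$. Related numerical studies are [2,3,5], and [6] treats a caldera potential. B) Integrable models, Morse bifurcations and a model pitchfork were studied in [7], [8] and [9], respectively. C) For straight-line orbits, there are local bifurcation criteria [10] and descriptions of the cascades that occur as the orbit approaches a saddle [11,12]. None of these works proves that the top and bottom families persist away from the pitchfork, or determines where they end.

We prove three results.

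- The pitchfork is transversal and its energy satisfies $-0.06<E_1<-0.0008$. This excludes the value $-0.00056$ given in [1] (Theorem 1).
- The branch born there consists of strictly convex orbits and joins the pitchfork to a normal mode of the well. It therefore carries a second pair of dividing surfaces at every energy in $(E_1,1/2)$ (Theorem 2).
- Convex dividing surfaces of least flux exist throughout $(E_1,1/2)$. Their orbits are hyperbolic, with at most finitely many exceptional energies (Theorem 3).

The main new step is to show that an orbit cannot acquire an inflection point along the branch. Preserving convexity under continuation is an idea from elliptic equations [13]. We combine it with the degree argument of Rabinowitz [14] and the variational method of Seifert [15] and of Bolotin and Kozlov [16]. No trajectories are computed numerically.

Section II presents the model. Section III treats the periodic orbits, Section IV their dividing surfaces, and Section V gives the conclusions.

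## II. Model

The Hamiltonian is $H=\frac12(p_x^2+p_y^2)+V$, with energy $E$. Put $u=y^2$ and

$$U=\tfrac83x^3-4x^2,\quad g=8x(1-x),\quad f=u(2-u),\quad V=U+\tfrac u2-xf .$$

The equations of motion are

$$\ddot x=X:=g+f,\qquad \ddot y=Y:=yh,\qquad h:=4x(1-u)-1 .$$

The critical points in $y\ge0$ are the upper saddle $O=(0,0)$, the lower saddle $(1,0)$, and the minimum $W\approx(1.107,0.880)$ [2]. For $-4/3<E<0$ the *central orbit* oscillates on $y=0$. By symmetry we work in $y\ge0$.

With $k=-\dot y/y$, the equations become

$$\ddot x=X,\qquad \dot u=-2ku,\qquad \dot k=k^2-h. \tag{1}$$

Put $\eta=\exp(-\int_0^tk)$. When $u\equiv0$, system (1) describes an orbit on the axis together with a positive solution of its variational equation $\ddot\eta=h\eta$.

An **arc** is a solution of (1) on $[0,T]$ such that

- $u\geq0$, and $\dot x=k=0$ at both ends;
- $k>0$ in the interior;
- $h_0<0<h_T$.

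Subscripts $0$ and $T$ denote values at the ends. An arc is half of a periodic orbit, and all its variables except $k$ and $\dot x$ are even about both ends. If $u_0>0$, it is an analytic graph $x=\psi(y)$, and $d(\dot y^2)=h\,du$ gives

$$\int_{u_T}^{u_0}h\,du=0. \tag{2}$$

**Lemma 1.** *Every arc has $-0.113<x<1.725$. If $u_0\le8/3$, then $h<0$ wherever $x\le0$ or $u\ge1$, and $k^2<6$.*

*Proof.* At a local minimum $x'$ of $x$ we have $g\ge-f\ge-1$. Hence $-0.113<x'<1.113$ and $U(x')-x'<0.059$. Let $x''$ be the next maximum. Then $0=\int X\,dx\le\int(g+1)\,dx$, so $U(x'')-x''<0.059$ and $x''<1.725$. The sign of $h$ follows directly. At the maximum of $k$ we have $k^2=h<6$. ∎

We also need the equation of normal variations. Let $q=(x,y)$ be a trajectory between two rest points. Write $s=|\dot q|$, $e=\dot q/s$, $N=(-\dot y,\dot x)/s$, and let $\kappa$ be the signed curvature. Put

$$\mathcal H=-\frac{d^2}{dt^2}-V_{NN}-3s^2\kappa^2 .$$

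For a vector field $\Xi$ along $q$, with normal component $n=N\cdot\Xi$,

$$\mathcal Hn=-N\cdot(\ddot\Xi+V''\Xi)+2\kappa\,(\dot q\cdot\dot\Xi-\ddot q\cdot\Xi). \tag{3}$$

This follows by expanding $\Xi$ in the frame $(e,N)$, using $\dot e=s\kappa N$ and $s^2V_{eN}=-\frac{d}{dt}(s^3\kappa)$. In particular, a variation through trajectories satisfies $\mathcal Hn=2\kappa\,\delta E$.

Let $\mu$ be the lowest Neumann eigenvalue of $\mathcal H$ on $[0,T]$. By evenness it is also the lowest periodic eigenvalue. Hence $\mu>0$ implies that the orbit is hyperbolic [17].

## III. Periodic Orbits

### A. Convexity

The ratio $\rho=\dot x/k$ is analytic on a whole arc. Define

$$M=X+\rho h,\qquad K=\eta kM,\qquad B=9-20x+12xu,$$

$$\Phi=4(1-u)(\rho^2-u)+B\rho,\qquad \Theta=24(1-u)\rho^2+24xu\rho+4u(3u-1).$$

Then $M=0$ at both ends, and $y_0K=\dot x\ddot y-\dot y\ddot x$. Differentiation gives

$$\frac{d}{dt}\frac{\rho}{\eta}=\frac{K}{\eta^2k^2},\qquad \dot K=\eta k^2\Phi,\qquad \dot\Phi=\Phi_\rho\frac Mk-k(\Phi+\Theta). \tag{4}$$

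An arc is **convex** if $K>0$ in the interior and $\Phi_0>0>\Phi_T$. For $u_0>0$ this means that $\psi''>0$ on $[y_T,y_0]$. Geometrically, $M=\Phi=0$ says that the orbit has a flat point on a gradient extremal of the PES [18].

**Lemma 2.** *Consider an arc with $u_0\le8/3$ and a time $t_0$ at which $\Phi=0$. Assume that at this time either*

*(a) $u\le1$, $\rho>0$ and $M\le0$; or*

*(b) $M=0$, and $x\le1/3$ in case $\rho\le0$.*

*Then $\Theta(t_0)>0$.*

*Proof.* We distinguish four cases. In the first two we suppose that $\Theta\le0$, which forces $u>0$.

*Case 1: $u\le1$, $\rho>0$, $x\ge0$.* Here $\Theta\le0$ gives $u<1/3$ and $\rho^2\le u/6$. Then $\Phi=0$ gives $B>0$, so $x<9/16$. Also $g\le X\le-\rho h\le\rho<1/4$, so $x<1/20$ and $B>8$. Now $\Phi=0$ gives $\rho<u/2$. This contradicts $u\le f\le X\le\rho$.

*Case 2: $u\le1$, $\rho>0$, $x=-z<0$.* Here $B=9+z(20-12u)$ and $\rho\le4u(1-u)/B\le1/9$. From $0\geq\Theta\ge4u(3u-1-6z\rho)$ we get $u<0.36$. Put $\epsilon_0=\rho|h|$. Then $X\le\epsilon_0$, $\dot x\le\epsilon_0k$, and

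$$\epsilon_0\le\frac{0.922+2.371z}{9+15.68z}<\frac19 .$$

We choose $a\le z$ and $\epsilon\in[\epsilon_0,1/9]$ such that

$$\epsilon/3\le a\le1/16,\qquad g(-a)+f(t_0)\le\epsilon .$$

If $z\ge1/16$, take $a=1/16$ and $\epsilon=1/9$. Otherwise take $a=z$ and $\epsilon=\epsilon_0$. In that case $B/|h|>7.9$, so $f\ge3.95\epsilon$ and $8.5a\ge-g=f-X\ge2.95\epsilon$.

We claim that for $t\ge t_0$,

$$x+a\le\tfrac34\epsilon k^2,\qquad \dot x\le\epsilon(\tfrac32k+k^3). \tag{5}$$

Both inequalities are strict just after $t_0$. While they hold, $f$ decreases and the concavity of $g$ gives $\ddot x\le\epsilon(1+\frac{27}4k^2)$. Moreover,

$$\dot k\ge1+k^2-4\max(x,0)\ge\ell:=\min\{1+k^2,\ \tfrac{31}{27}+\tfrac23k^2\}.$$

Since $\ell>1+\frac23k^2$ for $k>0$, the first inequality in (5) cannot be the first to fail. Neither can the second, because $(\frac32+3k^2)\ell-1-\frac{27}4k^2$ equals one of

$$\tfrac12-\tfrac94k^2+3k^4,\qquad \tfrac{13}{18}-\tfrac{83}{36}k^2+2k^4,$$

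and both have negative discriminant. Thus $\dot k\ge1$ up to time $T$, contradicting $k_T=0$.

*Case 3: $u\le1$, $\rho\le0$.* Here $M=0$ and $x\le1/3$. If $h\le0$, then $X\le0$, $\dot x\le0$ and $x\le0$. These signs persist, since $\dddot x=g'\dot x+\dot f$ with $g'>0$ and $\dot f\le0$. This contradicts $h_T>0$.

If $h>0$, then $1/4<x\le1/3$, $u<1/4$, $h\le1/3$ and $X\ge3/2$. Hence $|\rho|\ge9/2$ and $\Theta\ge18\rho^2-2|\rho|-1>0$.

*Case 4: $u=1+v>1$.* Here $X=\rho|h|$ with $|h|=1+4xv$. Suppose first that $\rho\ge0$. Then $X\geq0$ and $x<9/8$. We claim that $4vX\le B|h|$. For $x\ge0$,

$$B|h|-4vX\ge9-8x+16xv-4v(1-v^2)\ge0,$$

as one sees separately for $x\le1/4$ and $x\ge1/4$. For $x<0$ we have $v<1$, $4vX<2$, $B>8$ and $|h|>1/2$. The claim gives $\Phi\ge4uv>0$, a contradiction.

So $r=-\rho/y>0$ and $x\le1/3$. Then $B\ge\frac{19}3+12xv$ and $B>0$. The equation $\Phi=0$ reads $4yv(1-r^2)=Br$, so $r<1$. Using it to bound $24xyr$, we find

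$$\frac\Theta u=12v+8-24vr^2-24xyr\ge4v+(8-16v)r^2+\frac{38yr}{3v}\ge r^2\Big(8-12v+\frac{38y}{3v}\Big).$$

The last bracket decreases with $v$ and is positive at $v=5/3$. ∎

**Proposition 3.** *An arc is convex if either*

*(i) $u\le1$ and $\rho>0$ on $[0,T]$; or*

*(ii) $K\ge0$, $u_0\le8/3$, and $X_0>0$ or $x_0\le1/3$.*

*Proof.* In case (i), suppose that $K$ has a negative minimum. There $\Phi=0$, $M<0$ and $\Phi_\rho=4(1-u)(\rho+u/\rho)\ge0$. Lemma 2 and (4) give $\ddot K<0$, which is impossible. So (i) implies (ii).

In case (ii), $\rho/\eta$ is nondecreasing. Hence $\rho\le0$ can occur only if $X_0\le0$, and then only where $x\le x_0\le1/3$. Thus Lemma 2(b) applies wherever $M=\Phi=0$.

At an interior zero of $K$ we would get $\ddot K=-\eta k^3\Theta<0$, a contradiction. If $\Phi$ vanishes at an end, then $M$ vanishes there to fourth order and $\dot\Phi\sim-k\Theta$. This makes $K<0$ nearby, again a contradiction. ∎

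### B. The pitchfork bifurcation

Arcs are zeros of the analytic map $F(x_0,u_0,T)=(\dot x(T),k(T))$.

**Theorem 1.** *For the central orbit, $\mu(E)$ has exactly one zero $E_1$ in $(-4/3,0)$, and*

$$-0.06<E_1<-0.0008 .$$

*The orbit is hyperbolic for $E<E_1$, and $\mu<0$ for $E>E_1$. At the corresponding arc $P$, the Jacobian $\partial F/\partial(x_0,T)$ is invertible. Hence a unique analytic curve of orbits, parametrized by $u_0=y_0^2$, bifurcates at $P$.*

*Proof.* On the axis $\mathcal H=-d^2/dt^2+4x-1$. Suppose that $\mu(E)=0$. Since $h=4x-1$ increases on $[0,T]$, the positive eigenfunction defines an arc with $u\equiv0$ and $\rho>0$. This arc is convex by Proposition 3.

For nearby energies, let $\eta$ solve $\ddot\eta=h\eta$ with $\eta(0)=1$ and $\dot\eta(0)=0$. At the energy $E$, put $n=\partial_E\eta-\dot\eta\,\partial_Ex/\dot x$. Energy conservation gives $\frac{d}{dt}(\partial_Ex/\dot x)=\dot x^{-2}$, and therefore

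$$\mathcal Hn=2K/\dot x^3,\qquad \dot n(0)=0,\qquad \dot n(T)=\frac d{dE}\,\dot\eta(T(E);E).$$

Multiplying by $\eta$ and integrating gives $\dot n(T)<0$. This proves the statement about the Jacobian. Near a zero, $\mu$ has the sign of $\dot\eta(T)$. So every zero is a downward crossing, and there is at most one.

For the bounds, take $\phi=x^{-1/4}$, which satisfies the Neumann conditions. Then

$$\mathcal H\phi/\phi=-\tfrac32+\tfrac{11}3x+\tfrac58|E|x^{-2}.$$

By the arithmetic–geometric mean inequality, this is positive when $|E|>36/605$. Hence $\mu>0$ for $E\le-0.06$.

Integration by parts also gives

$$\int_0^T(\dot\phi^2+h\phi^2)\,dt=\tfrac13\int_0^T(11x^{1/2}-2x^{-1/2})\,dt .$$

Write $\dot x^2=\frac{16}3(a-x)(x-b)(x+c)$, where $0<c<b=x_0$ and $a<3/2$. From $x\le\sqrt{x(x+c)}\le x+b/2$ we get

$$\int_0^T x^{1/2}dt\le\frac{\sqrt3\,\pi}4,\qquad \int_0^T x^{-1/2}dt\ge\frac{\sqrt3\,\pi}{4\sqrt{\frac32b\,(a+b/2)}} .$$

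For $b=1/70$ we have $\frac32b(a+b/2)<4/121$. Thus $\mu<0$ at $E=U(1/70)<-0.0008$. ∎

### C. A barrier between the ridge and the well

Put

$$\beta=5xy+x+6y-6,\qquad \Omega=\{y\ge0,\ x\ge-1/8,\ \beta\le0\}.$$

The region $\Omega$ contains both saddles but not $W$.

**Lemma 4.** *Let $E<1/2$. Then $y<1$ on $\Omega\cap\{V\le E\}$. If a trajectory of energy $E$ has $\beta=\dot\beta=0$ at a point of $\Omega$, then $\ddot\beta>0$ there.*

*Proof.* In $\Omega\cap\{y\ge1\}$ we have $x\le0$, $y\le49/43$ and $f>0.9$, which give $V\ge1/2$.

The curve $\beta=0$ is the graph $x=\chi(y)=6(1-y)/\zeta$, where $\zeta=5y+1$. On its part $y\le0.3$ we have $x\ge1.68$ and $V\ge U-2xu>1$. It remains to consider $0.3\le y<1$.

Since $\dot y^2=2(E-V)/(1+\chi'^2)$ and $\chi''>0$,

$$(1+\chi'^2)\,\ddot\beta/\zeta>(1+\chi'^2)(X-\chi'Y)-\chi''(1-2V)=(1-y)\,Q(y)/\zeta^7,$$

where

$$\begin{aligned}Q={}&-600+501012y-2243878y^2+2894664y^3-823135y^4+171800y^5\\&+1477125y^6-100000y^7+96875y^8+187500y^9+78125y^{10}.\end{aligned}$$

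On this interval,

$$Q/(1000y)\ge Q_1:=499-2244y+2894y^2-824y^3+1477y^5 .$$

The function $Q_1$ is convex, with $Q_1(0.42)>25$ and $|Q_1'(0.42)|<20$. Hence $Q>0$. ∎

### D. The global branch

Let $\mathcal A$ be the set of convex arcs for which $u_0<8/3$ and either $X_0>0$ or $x_0<1/2$. We regard it as a subset of $(x_0,u_0,T)$-space. On $\mathcal A$, the inequality $X_0\le0$ implies $x_0\le1/3$.

The set $\mathcal A$ is open in $\{F=0,\ u_0\ge0\}$, because $K$ vanishes to exactly third order at the ends of a convex arc. By Theorem 1, $P$ is its only point with $u_0=0$. The next two lemmas show that it can be left only at $W$.

**Lemma 5.** *An arc with $K\ge0$ and $u_0\le8/3$ satisfies neither (a) $u_0=8/3$, nor (b) $X_0=0$ with $x_0\ge2/3$.*

*Proof.* The mean of $f=2y^2-y^4$ over $[a,b]$ is

$$\bar f(a,b)=\tfrac23(a^2+ab+b^2)-\tfrac15(a^4+a^3b+a^2b^2+ab^3+b^4).$$

(a) For $0\le a<1\le b$, expansion in powers of $a$ gives

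$$\bar f(a,b)-f(a)+\tfrac25a^2\le\tfrac59+0.469a-a^2\big(\tfrac{17}{15}+\tfrac a5-\tfrac45a^2\big)<0.61 .$$

Indeed, the bracket is at least $1.03$ for $a\le1/2$, and $a$ times the bracket exceeds $0.5$ for $a\ge1/2$.

Take $a=y_T<1$. The function $\xi=\psi+0.113$ is positive and convex, and $\xi(a)<1.84$. Let $\lambda$ be the positive part of the affine function that agrees with $\xi$ at $a$ and at $1$. If that function is increasing, take instead $\lambda=\xi(1)$. Then $\xi\le\lambda$ where $df>0$, and $\xi\ge\lambda$ where $df<0$.

On $[a,y_0]$, the function $\lambda$ is a nonnegative constant plus $c\,(b-y)_+/(b-a)$, with $0\le c<1.84$ and $1\le b\le y_0$. The constant contributes negatively to $\int\lambda\,df$, since $f_0=-16/9<f_T$. The second term contributes $c\,(\bar f(a,b)-f(a))$. Therefore

$$\int_{u_T}^{u_0}h\,du=2\int_a^{y_0}\psi\,df-\tfrac83+a^2\le3.68\,(0.61-0.4a^2)+0.226\,(2a^2+\tfrac{16}9)-\tfrac83+a^2<0 .$$

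This contradicts (2).

(b) Here $\rho_0=0$ and $x$ is nondecreasing. Also $u_0>0$, since $h_0<0$. The inequality $\Phi_0\ge0$ then gives $v:=u_0-1\ge0$, and $X_0=0$ gives $2x_0=1+\sqrt{(3-v^2)/2}$. With $w=1-u_T$, equation (2) implies

$$v+w\le2x_Tw^2-2x_0v^2. \tag{6}$$

If $v\ge1$, then $2x_0v^2\ge2$ and $2x_Tw^2-w<2.45$, so (6) fails. Hence $v<1$ and $\omega^2:=16x_0-8\ge8$.

Next, $X\le v^2-\omega^2(x-x_0)$ and $\int X\,dx=0$, so $x_T-x_0\le2v^2/\omega^2$. Now (6) gives

$$2x_0(w-v)\ge1-\frac{4v^2}{\omega^2(1+v)} .$$

This fails for $v\ge3/5$, where the left side is at most $2.15(1-v)$. Thus $v<3/5$, $\omega^2>9$, and $w-v\ge0.9/2.225>2/5$.

Put $a^2=3/5-v$, $b=y_0$ and $\Pi=ab$. Using $\Pi\le\frac3{14}+\frac76\Pi^2$ and $\Pi^2=0.6-0.4v-v^2$, we obtain

$$\bar f(a,b)=\tfrac{208}{375}+\tfrac{26}{75}\Pi+\tfrac15\Pi^2\le0.63+0.605\,\Pi^2<1-v^2=f_0 .$$

Moreover $f<f_0$ on $[y_T,a]$, and $g\le g_0=-f_0$ along the arc. Hence $\int_{y_T}^{y_0}X\,dy<0$. But integration by parts shows that this integral equals $\frac12y_0\int_0^TK\,dt\ge0$. ∎

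**Lemma 6.** *The closure of $\mathcal A$ is compact. Its points outside $\mathcal A$ represent the equilibrium $W$.*

*Proof.* Lemma 1 bounds all the variables, and nonconstant periodic orbits in a bounded region have periods bounded below. We show that $T$ is bounded above.

Along a convex arc, $y$ is monotone and $x$ has at most two monotone pieces. If $T$ were unbounded, there would be arbitrarily long time intervals spent arbitrarily near a critical point. Near $O$ this is impossible, because $\dot k\ge k^2+1/2$.

The other two critical points lie in $\{x>3/4,\ u<1\}$. There $\dot x>0$ in the interior of the arc, and $\dddot x+4\dot x\le0$. By Sturm comparison, a stay in this set lasts at most $\pi/2$. So $T$ is bounded.

Now take a limit different from $W$. It has $k\ge0$, $K\ge0$, and either $X_0\ge0$ or $x_0\le1/3$. Suppose that $k=\dot k=0$ at some $t_0$. Then $h=0$, $u<1$, $x\ge1/4$, $K=0$ and $\dot K=4\eta(1-u)\dot x^2$. Since $K\ge0$, this forces $\dot x=0$. As the solution is not $W$, we have $X\ne0$, and

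$$k\sim-\tfrac23(1-u)X\,(t-t_0)^3,\qquad K\sim\tfrac43\eta(1-u)X^2(t-t_0)^3 .$$

Hence $t_0=0$ and $X_0<0$. But then $1/4\le x_0\le1/3$, which gives $X_0>0$, a contradiction.

The limit is therefore an arc. By Lemma 5 it has $u_0<8/3$, and either $X_0>0$ or $x_0\le1/3$. By Proposition 3 it lies in $\mathcal A$. ∎

**Theorem 2.** *Let $\Gamma$ be the connected component of $P$ in the closure of $\mathcal A$.*

*(a) $\Gamma$ is compact and contains $W$. Every member other than $P$ and $W$ is a periodic orbit in $y>0$ that traces a strictly convex graph.*

*(b) Near $W$, the members of $\Gamma$ belong to the Lyapunov family of the higher normal frequency.*

*(c) For each $E\in(E_1,1/2)$, $\Gamma$ contains at least two orbits of energy $E$. One lies in $\{\beta<0\}$ and the other enters $\{\beta>0\}$.*

*(d) The maximum energy $E_*$ on $\Gamma$ satisfies $1/2\le E_*\le5/3$.*

*Proof.* (a) Suppose that $\Gamma$ does not reach $W$. In a compact metric space, a component disjoint from a closed set can be separated from it by an open and closed set. So $P$ lies in a compact, relatively open subset $\mathcal K$ of $\mathcal A$.

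Choose a bounded neighbourhood of $\mathcal K$ in $\{0\le u_0<8/3\}$ whose closure contains no other zeros of $F$. The Brouwer degree of $F(\cdot,u_0,\cdot)$ on its slices is independent of $u_0$. This degree is $\pm1$ at $u_0=0$ by Theorem 1, and it is $0$ near $u_0=8/3$. This is a contradiction.

(b) Arcs near $W$ have $T\le\pi/2$, by the proof of Lemma 6. After rescaling, they converge to nonzero solutions of the system linearized at $W$, at rest at both ends. The two normal frequencies are distinct and smaller than $4$, so such a solution is a single mode. Since $X_0\ge0\ge Y_0$ and $V_{xy}(W)<0$, it is the higher mode. Uniqueness in the Lyapunov centre theorem proves the claim.

(c) By Lemma 4, no arc of energy below $1/2$ has $\max\beta=0$. Consider the members of $\Gamma$ with energy below $E$ and $\max\beta<0$. They include $P$ but not $W$. If no member of energy $E$ had $\max\beta<0$, they would form an open and closed subset of $\Gamma$, which is impossible. The same argument with $\max\beta>0$, starting from $W$, gives the second orbit.

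(d) The lower bound follows from (c). For the upper bound, evaluate $V$ at the initial point. If $x_0<0$, then $V<4/3+0.113$. If $0\le x_0\le1/3$, then $V\le U+\frac43+\frac{16}9x_0<1.6$. In the remaining case $X_0>0$, so $V\le U+\frac43+x_0g\le\frac53$. ∎

## IV. Results

We now turn to the dividing surfaces. Reflection in $y=0$ gives the bottom surfaces from the top ones.

**1. The structure of the dividing surfaces.** The surface of an arc with $u_0>0$ is

$$x=\psi(y),\qquad p_x^2+p_y^2=2\big(E-V(\psi(y),y)\big),\qquad y_T\le y\le y_0. \tag{7}$$

The right side of the second equation is positive in the interior. At the ends its derivative is $2Y(1+\psi'^2)\neq0$. Thus (7) is an embedded analytic sphere. As in the classical construction [4], the flow is tangent to it exactly along the periodic orbit.

By Theorem 2, the following description holds along the whole branch between $P$ and $W$.

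- The projection to $(y,p_x,p_y)$ is an embedded sphere of revolution.
- The projections to $(x,y,p_x)$ and $(x,y,p_y)$ are congruent discs on the cylinder over a strictly convex curve. These are the curved filaments seen in [1].
- The top and bottom spheres are disjoint from each other and from the plane $y=0$.

For every $E\in(E_1,1/2)$, the branch and its reflection give at least four such spheres.

**2. The dividing surfaces of least flux.** The directional flux through the surface over a curve $\gamma$ is twice its Jacobi length $\int_\gamma\sqrt{2(E-V)}\,|dq|$ [4]. Let $\Omega_E=\Omega\cap\{V\le E\}$. Let $L$ and $R$ be the parts of $\Omega\cap\{V=E\}$ with $x<1$ and $x>1$. For $E>-4/3$ they are separated by the segment $\Omega\cap\{x=1\}$, on which $V\le-4/3$.

**Theorem 3.** *For every $E\in(E_1,1/2)$, the flux attains its minimum among curves in $\Omega_E$ from $L$ to $R$. Every minimizer is an arc of $\mathcal A$ with*

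$$0<y<1,\qquad \beta<0,\qquad \dot x>0>\dot y\ \text{ in the interior}.$$

*For $E<0$, its flux is strictly smaller than that of the central surface. Except for finitely many values of $E$, every minimizer is hyperbolic.*

*Proof. Existence.* The curve $\beta=0$ contains an admissible curve. Following [15,16], collapse each of $L$ and $R$ to a point. The Jacobi length makes the relevant component of $\Omega_E$ a compact length space, so a shortest curve exists.

Trajectories tangent to $\beta=0$ leave $\Omega$, by Lemma 4. So do trajectories tangent to $x=-1/8$, where $X<0$. These sides are therefore strictly convex in the Jacobi metric, while the side $y=0$ is a geodesic. Hence the shortest curve is a trajectory. It touches the first two sides nowhere in its interior, and it touches the axis only if it lies in the axis.

The axis is not a minimizer. For $E<0$, we have $\mu<0$ by Theorem 1, so a displacement into $y>0$ shortens it. For $E=0$, it is a homoclinic orbit with $h\to-1$, and so has conjugate points. For $E>0$, it does not meet $L$.

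The only critical point that can lie in $L\cup R$ is $O$, whose stable and unstable manifolds lie in the axis. Hence the minimizer comes to rest in finite time at both ends. These rest points are not on the strictly convex sides, where the force points outwards, nor on the invariant axis. Thus the minimizer lies in the interior of $\Omega$, and $y<1$ by Lemma 4.

Near a regular point of $\{V=E\}$, the level sets of the Jacobi distance to $\{V=E\}$ are smooth curves [15]. Apply the second variation formula between two such curves, and let them approach the ends. The boundary coefficients are $\dot n/n$ for the Neumann solutions of $\mathcal Hn=0$, and they tend to zero. This gives $\mu\ge0$.

*Shape.* Apply (3) to $\Xi=(\dot x,-\dot y)$. Its normal component is $n=-2\dot x\dot y/s$, and

$$\mathcal Hn=8y(1-u)s>0\ \text{ on }(0,T),\qquad n(0)=n(T)=0 .$$

Since $\mu\ge0$, the lowest Dirichlet eigenvalue is positive. The maximum principle gives $n>0$ in the interior, with nonzero derivatives at the ends. Hence $\dot x>0>\dot y$ in the interior, and $XY<0$ at both ends. The minimizer is therefore an arc with $\rho>0$. It is convex by Proposition 3.

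*Hyperbolicity.* Consider an arc of $\mathcal A$ with $u_0>0$ and $\mu=0$, and let $\phi>0$ be the eigenfunction. Vary the initial rest point. Then $\dot n(0)=0$, and (3) gives

$$-\phi(T)\,\dot n(T)=2\,\delta E\int_0^T\kappa\phi\,dt. \tag{8}$$

The integral is positive by convexity. Varying $T$ changes $\dot q(T)$ in the tangential direction. By (8), a variation with $\delta E\ne0$ changes it in the normal direction. Thus $\{F=0\}$ is a regular analytic curve near this arc. Equation (8) also shows that the arc is a critical point of $E$ on that curve.

Suppose that minimizers with $\mu=0$ occurred at infinitely many energies. They lie in $\Omega$, so by Lemma 6 they would accumulate at a point of $\mathcal A$. That point is either $P$ or an arc of the kind just considered. In both cases $\{F=0\}$ is locally a regular analytic curve. The analytic function $E$ would then have infinitely many critical values on a compact interval, which is impossible. ∎

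**3. Maximum, minimum and range of the dividing surfaces.** For a surface of Theorem 3, equation (7) gives the exact ranges

$$x\in[x_0,x_T],\qquad y\in[y_T,y_0],\qquad p_x,\,p_y\in[-\max s,\ \max s].$$

Whenever $\mu>0$, the orbit continues analytically in $E$. Its normal displacement solves $\mathcal Hn=2\kappa>0$ with Neumann conditions, so $n>0$. Thus the top and bottom surfaces move apart at every point as the energy increases, as observed in [1].

The velocities of the two rest points with respect to $E$ are $nN-e/|\nabla V|$ and $nN+e/|\nabla V|$. Both components of $N$ are positive, and $e_x>0>e_y$. Hence the maxima of $y$ and of $x$ strictly increase with $E$.

In [1], the top and central surfaces are reported to coincide in the $(x,p_x,p_y)$ projection. This can only be approximate. For $0<y<1$ we have $V(1,y)-V(1,0)=u(u-3/2)<0$. So a top surface that crosses $x=1$ at such a height has a strictly larger momentum circle there than the central surface.

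## V. Conclusions

We have followed the bifurcation of dividing surfaces of [1] to the end of its branch. The conclusions are as follows.

1. The first bifurcation of the central orbit is a transversal pitchfork at an energy in $(-0.06,-0.0008)$.

2. The bifurcating dividing surfaces are embedded spheres over strictly convex curves along the entire branch.

3. The top and bottom branches do not continue to arbitrarily high energy. They reach a maximum $E_*\in[1/2,5/3]$ and end at the two minima as normal modes.

4. At every energy in $(E_1,1/2)$, these branches carry at least four dividing spheres.

5. Throughout the same interval there are convex dividing surfaces of least flux. Except at finitely many energies, their orbits are hyperbolic and the top and bottom surfaces move apart as the energy increases.

Two points remain open. We have not proved uniqueness at fixed energy, so the least-flux orbits are shown to lie in $\mathcal A$ but not necessarily in its component $\Gamma$. Also, although Theorem 2 covers the whole branch, the explicit bound $E_*\ge1/2$ is lower than the energy $0.65$ reached numerically in [1].
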